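\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\arabic*),leftmargin=2.3em}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title{Regular discs on curves over arbitrary non-Archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove a substitute for regular models of curves that holds over every nontrivially valued complete non-Archimedean field, with no extension of scalars. Outside a finite graph, the Berkovich analytification of a smooth projective curve of positive genus is covered by regular discs. Over a field of characteristic $p$ and finite $p$-degree, these are locally discs over twisted coefficient fields. We show that the graph can contain points of type~$4$, and we bound their number. As an application, we obtain henselian rationality with no tameness assumption on the ground field.
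\end{abstract}

\section{Introduction}

\subsection{Regular models without base change}

Much of non-Archimedean pluripotential theory was first developed on regular models. Fang, Han and Xia \cite{FHX26} proved the envelope property over an algebraically closed trivially valued field of any characteristic by descending from an alteration instead. This leaves the question of how much of the structure of a regular model is present on the original space. Over a general non-Archimedean field the question arises already in dimension one.

Let $k$ be a complete non-Archimedean field and $X$ a smooth projective geometrically connected curve over $k$, of genus $g\ge1$. If $k$ is discretely valued, then $X$ has a regular model \cite{Lipman}. For general $k$ one has a semistable model after a finite extension, which may be wildly ramified and may have defect. Its skeleton descends to a finite graph $\Sigma_0\subseteq X^{\an}$. The complement of $\Sigma_0$ is covered by \emph{virtual discs}, which become finite unions of closed discs after extension of scalars. This description says little about functions defined over $k$: a virtual disc can contain a rational point without being a disc.

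We single out the virtual discs that behave like the formal fibres of a regular model.

\begin{definition}\label{def:regular}
A virtual disc $U\subseteq X^{\an}$ is \emph{regular} if there are
\begin{enumerate}
\item a closed point $P\in U$;
\item a rational function $T\in k(X)$ whose divisor on $U$ is $P$;
\item a $k$-subspace $W\subseteq k(X)$ of dimension $[k(P):k]$ whose nonzero elements have neither zeros nor poles on $U$.
\end{enumerate}
We call $(P,T,W)$ a \emph{frame} of $U$.
\end{definition}

Thus $T$ is a parameter, and $W$ is a linear lift of the field $k(P)$ consisting of units and zero. Let $\Sigma\subseteq X^{\an}$ be the set of points that do not lie in the interior of any regular disc.

\begin{maintheorem}\label{thm:main}
Let $h$ be the degree of a nonzero effective divisor on $X$.
\begin{enumerate}
\item The set $\Sigma$ is a finite connected graph. It is the union of $\Sigma_0$ and at most $g+2h-1$ segments.
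\item The graph $\Sigma$ contains no point of type~$1$ and at most $g+h-1$ points of type~$4$. It contains no point of type~$4$ if $k$ is spherically complete.
\item A point of type~$4$ of $\Sigma$ is a limit of closed points of degree at most $2(g+h-1)$, but it is not a limit of rational points.
\end{enumerate}
\end{maintheorem}

There is no hypothesis on the characteristic, the residue field or the defect of $k$. For $g\ge2$ one can take $h=2g-2$, so that all the bounds depend only on the genus.

\begin{corollary}\label{cor:intro}
Keep the notation of Theorem~\ref{thm:main}.
\begin{enumerate}
\item Every connected component of $X^{\an}\setminus\Sigma$ that contains a rational point is an increasing union of closed discs over $k$.
\item Let $v\in X^{\an}$ be a non-closed point of type~$1$ or~$4$, viewed as a valuation on $k(X)$. If $v$ is a limit of rational points, then $k(X)$ is contained in the henselization $k(T)^h$ for some $T\in k(X)$.
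\item All but at most $g+h-1$ points of $X^{\an}$ have a neighbourhood on which every divisor of $X$ agrees with the divisor of a rational function.
\end{enumerate}
\end{corollary}

The hypothesis on rational points in (2) holds whenever $k$ is existentially closed in the valued field $(k(X),v)$. In equal characteristic, the linear lift $W$ can be replaced by a subfield.

\begin{theorem}\label{thm:coefficient}
Suppose that $\operatorname{char}k=p>0$ and $[k:k^p]<\infty$. Every point of $X^{\an}\setminus\Sigma$ lies in the interior of a virtual disc whose ring of analytic functions is isomorphic, as a Banach ring, to a Tate algebra $k'\{r^{-1}T\}$ over a finite extension $k'$ of $k$.
\end{theorem}

The isomorphism is $k$-linear modulo $T$, but it need not be $k$-linear. Finally, the points of type~$4$ allowed by Theorem~\ref{thm:main} do occur. They have no counterpart over discretely valued or algebraically closed fields.

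\begin{theorem}\label{thm:example}
For every prime $p$ there are a complete non-Archimedean field $k$ of characteristic $p$ and a smooth plane curve of degree $p+1$ over $k$ for which $\Sigma$ contains a point of type~$4$.
\end{theorem}

These results were obtained in an attempt to prove local uniformization in all dimensions by fibring in curves, and they fall short of that goal. Such an induction meets curves over fields with defect, where it would have to treat exceptional points like those of Theorem~\ref{thm:example}. We do not know how to do this. Nothing is claimed here in dimension greater than one.

\subsection{Proof strategy}

We attach to a subset $U\subseteq X^{\an}$ a \emph{local genus} $\gamma(U)$. It measures by how much the number of zeros in $U$ forced by a set of linear conditions can exceed the number of conditions. The Riemann--Roch theorem bounds the sum of the local genera of disjoint subsets (Proposition~\ref{prop:genus-bound}).

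On a virtual disc of local genus zero, a closed point $P$ of minimal degree is principal, and every nonzero element of $k(P)$ lifts to a unit. A second count gives the same conclusion when the minimal degree is large (Lemma~\ref{lem:good}). After shrinking the disc slightly, the lifts of an almost orthogonal basis of $k(P)$ span a space of units. This produces a frame (Proposition~\ref{prop:criterion}) and proves that $\Sigma$ is a finite graph.

At a limit of rational points, we expand a coordinate defined over an extension of $k$ in an almost orthogonal basis of that extension. A neighbouring disc that is defined over $k$ bounds the coefficients, and one of them is then a coordinate (Proposition~\ref{prop:rational}). The coefficient field of Theorem~\ref{thm:coefficient} is a limit of Frobenius twists of $W$.

\subsection{Related work}

On the projective line, frames are given by the key polynomials of MacLane and Vaqui\'e \cite{MacLane,Vaquie}, with $W$ the space of polynomials of smaller degree. Tamely ramified forms of open and closed discs were treated by Ducros \cite{Ducros13} and Schmidt \cite{Schmidt}. Temkin uniformized points of types~$1$ and~$4$ over algebraically closed and over deeply ramified fields \cite{Temkin10,Temkin13}, and Kuhlmann proved henselian rationality over tame fields \cite{Kuhlmann19}. Theorem~\ref{thm:main} and Corollary~\ref{cor:intro}(2) describe what remains true when these assumptions on the ground field are dropped. Deformations of the ground field inside the algebra of a disc also appear in \cite{Temkin13}.

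Bounding a sum of local invariants by the genus is a classical way to obtain finiteness; see Bosch--L\"utkebohmert \cite{BL85} and Green--Matignon--Pop \cite{GMP}. The second count in Lemma~\ref{lem:good} is the pigeonhole argument of Pad\'e approximation. Section~\ref{sec:coefficient} is a quantitative form of the Teichm\"uller--Cohen construction of coefficient fields. The example in Section~\ref{sec:example} is modelled on Kuhlmann's additive polynomials without optimal approximations \cite{Kuhlmann01}.

In higher dimension, resolution of singularities is known for threefolds \cite{CP19}. For recent work in large characteristic, see \cite{PS26}.

\subsection{Conventions}

The absolute value of $k$ is nontrivial, and $C$ denotes the completion of an algebraic closure of $k$. Closed points of $X$ are regarded as points of $X^{\an}$, and the \emph{degree} of a closed point $P$ is $[k(P):k]$. We fix a nonzero effective divisor $H$ of degree $h$ on $X$.

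\section{Preliminaries}\label{sec:preliminaries}

We fix notation for virtual discs and record three elementary facts about functions on them.

\subsection{The analytification and its virtual discs}

The projection $\pi\colon X_C^{\an}\to X^{\an}$ is the quotient by the Galois group, and the type of a point of $X^{\an}$ is the type of its lifts. We use the semistable reduction theorem in the following form; see \cite{BL85}, \cite[Chapter~4]{Berkovich} and \cite{BPR}. The points of $X_C^{\an}$ with no neighbourhood isomorphic to an open disc form a nonempty finite connected graph, consisting of points of types~$2$ and~$3$. Each connected component of its complement is an open disc with one boundary point, and it has a coordinate that is a rational function defined over a finite extension of $k$. The image of this graph is the finite connected graph $\Sigma_0\subseteq X^{\an}$.

Let $x\in X^{\an}\setminus\Sigma_0$, and let $\bar x$ be a lift of $x$. If $x$ has type~$2$ or~$3$, then $\bar x$ is the maximal point of a closed disc $B_{\bar x}$ in its component. Otherwise put $B_{\bar x}=\{\bar x\}$. The compact set
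\[
 U_x:=\pi(B_{\bar x})
\]
does not depend on the lift. A \emph{virtual disc} is a set $U_x$ with $x$ of type~$2$ or~$3$. Its interior is $U_x\setminus\{x\}$. Its preimage is the disjoint union of the finitely many conjugates of $B_{\bar x}$, and it is a single disc if $U_x$ contains a rational point.

Write $y\le x$ if $y\in U_x$. Two sets $U_x$ and $U_y$ are nested or disjoint. For $y\notin\Sigma_0$, the points $x>y$ have type~$2$ or~$3$ and form an open segment from $y$ to a point of $\Sigma_0$. Moreover,
\begin{equation}\label{eq:intersection}
 U_y=\bigcap_{x>y}U_x .
\end{equation}
In particular, the $U_x$ with $x>y$ form a basis of neighbourhoods of $y$ when $y$ has type~$1$ or~$4$.

For $y\le x$ of type~$2$ or~$3$, choose lifts with $B_{\bar y}\subseteq B_{\bar x}$, and let $\rho(y,x)\in(0,1]$ be the ratio of their radii. It is less than $1$ if $y<x$, and it tends to $0$ as $y$ decreases to a point of type~$1$.

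\subsection{Functions on a virtual disc}

For a subset $U\subseteq X^{\an}$, let $A(U)\subseteq k(X)$ be the ring of rational functions with no pole in $U$. For $0\ne f\in A(U)$ put
\[
 \deg_U f:=\sum_{P\in U}\ord_P(f)\,[k(P):k],
\]
where $P$ runs over closed points. This is the number of zeros of $f$ in $\pi^{-1}(U)$, counted with multiplicity.

For a virtual disc $U_x$ we abbreviate these to $A_x$ and $\deg_x$. The completion $\mathcal A_x$ of $A_x$ for the multiplicative norm $f\mapsto|f(x)|$ is the ring of analytic functions on $U_x$. We denote by $d(x)$ the smallest degree of a closed point of $U_x$, and call a closed point of that degree \emph{minimal}. Clearly $d(y)\ge d(x)$ if $y\le x$.

\begin{lemma}\label{lem:functions}
Let $U_x$ be a virtual disc.
\begin{enumerate}
\item If $0\ne f\in A_x$ and $y\le x$, then $|f(y)|\le|f(x)|$. The inequality is strict if $y<x$ and $f$ has a zero in $U_y$.
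\item A unit $u\in A_x^\times$ has constant absolute value $|u|$ on $U_x$. If $y\le x$ has type~$2$ or~$3$ and $a\in B_{\bar y}(C)$, then
\[
 \sup_{B_{\bar y}}|u-u(a)|<\rho(y,x)\,|u|.
\]
\item Let $0\ne T\in A_x$ have a zero in $U_x$, and let $u_0,\ldots,u_m\in A_x^\times\cup\{0\}$, not all zero. Then $f=\sum_iu_iT^i$ satisfies
\[
 |f(x)|=\max_i|u_i|\,|T(x)|^i,\qquad \deg_xf\le m\deg_xT .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A function defined over $k$ has the same number of zeros in each conjugate of a disc. We may therefore work on $B_{\bar x}$, and extend scalars so that it becomes the closed unit disc. Part (1) is then the maximum principle together with the Schwarz lemma.

Expanded at $a$, a unit has the form $u(a)+\sum_{n\ge1}c_nz^n$ with $\max_n|c_n|<|u(a)|$. This gives (2).

For (3), rescale so that $|T(x)|=1$ and $\max_i|u_i|=1$. The number of zeros of a power series of norm one is the degree of its reduction. The reduction $\widetilde T$ is therefore a nonconstant polynomial, while the $u_i$ have constant reductions, not all zero. Hence $\widetilde f$ is a nonzero polynomial of degree at most $m\deg\widetilde T$.
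\end{proof}

\subsection{Almost orthogonal bases}

Let $0<\rho\le1$. A basis $(e_i)$ of a finite-dimensional normed $k$-vector space is \emph{$\rho$-orthogonal} if
\[
 \Bigl\|\sum_i\lambda_ie_i\Bigr\|\ge\rho\max_i\|\lambda_ie_i\|
 \qquad(\lambda_i\in k).
\]
Since $k$ is complete, such bases exist for every $\rho<1$. They exist for $\rho=1$ if $k$ is spherically complete; see \cite[\S2.4.4 and \S2.6.2]{BGR}.

\begin{lemma}\label{lem:unbounded}
Let $y$ be a non-closed point of type~$1$, or let $k$ be spherically complete and $y$ a point of type~$4$. Then $d(x)\to\infty$ as $x$ decreases to $y$.
\end{lemma}

\begin{proof}
Put $\rho=1/2$ in the first case and $\rho=1$ in the second. Fix $n\ge1$ and a nonconstant $z\in k(X)$. The point $y$ defines a norm on the space $V$ of polynomials in $z$ of degree at most $n$. Let $(u_i)$ be a $\rho$-orthogonal basis of $V$. Choose $x_0>y$ such that all the $u_i$ are units of $A_{x_0}$, and then $y<x\le x_0$ with $\rho(x,x_0)\le\rho$.

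Let $\bar y\in B_{\bar x}$ lift $y$, and let $a\in B_{\bar x}(C)$. For $0\ne f=\sum_i\lambda_iu_i\in V$, Lemma~\ref{lem:functions}(2) gives
\[
 |f-f(a)|(\bar y)<\rho\max_i|\lambda_iu_i|\le|f(y)|,
\]
so $f(a)\ne0$. Thus $z(a)$ satisfies no equation of degree at most $n$ over $k$, and $d(x)>n$.
\end{proof}

\section{The local genus}\label{sec:genus}

In this section all subsets $U\subseteq X^{\an}$ are assumed to omit at least one closed point. Then $A(U)$ is infinite dimensional over $k$, so its subspaces of finite codimension are nonzero. Every virtual disc satisfies this assumption.

\begin{definition}\label{def:genus}
The \emph{local genus} of $U$ is
\[
 \gamma(U):=\sup_V\Bigl(\,\min_{0\ne f\in V}\deg_Uf-\codim V\Bigr),
\]
where $V$ runs over the $k$-subspaces of finite codimension in $A(U)$.
\end{definition}

Taking $V=A(U)$ shows that $\gamma(U)\ge0$. Equality means that any $c$ linear conditions on $A(U)$ are satisfied by a nonzero function with at most $c$ zeros in $U$. The local genus is monotone:
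\begin{equation}\label{eq:monotone}
 U'\subseteq U\quad\Longrightarrow\quad\gamma(U')\le\gamma(U).
\end{equation}
Indeed, if $V\subseteq A(U')$ has codimension $c$, then $V\cap A(U)$ has codimension at most $c$ in $A(U)$, and $\deg_{U'}f\le\deg_Uf$ for its nonzero elements.

\begin{proposition}\label{prop:genus-bound}
If $U_1,\ldots,U_m\subseteq X^{\an}\setminus\Supp H$ are pairwise disjoint, then
\[
 \sum_{i=1}^m\gamma(U_i)\le g+h-1 .
\]
\end{proposition}

\begin{proof}
Let $V_i\subseteq A(U_i)$ have codimension $c_i$, and put $c=\sum_ic_i$. Let $n$ be the least integer with $nh\ge c+g$, so that $nh\le c+g+h-1$. The space $H^0(X,nH)$ is contained in every $A(U_i)$. By Riemann--Roch its dimension is at least $nh+1-g>c$, so it contains a nonzero function $f$ lying in every $V_i$. This function has at most $nh$ zeros on $X$. Therefore
\[
 \sum_i(\deg_{U_i}f-c_i)\le nh-c\le g+h-1 .
\]
Taking the supremum over the $V_i$ proves the assertion.
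\end{proof}

Let $P$ be a closed point of a virtual disc $U_x$. We say that the pair $(x,P)$ is \emph{good} if some $T\in A_x$ has divisor $P$ on $U_x$ and the evaluation map $A_x^\times\to k(P)^\times$ is surjective.

\begin{lemma}\label{lem:good}
Let $P$ be a minimal point of a virtual disc $U_x$. The pair $(x,P)$ is good in each of the following cases:
\begin{enumerate}
\item $\gamma(U_x)=0$;
\item $d(x)>2(g+h-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=d(x)$. By the definition of $d$, a nonzero $f\in A_x$ with $\deg_xf<d$ is a unit. Similarly, if $f(P)=0$ and $\deg_xf<2d$, then the divisor of $f$ on $U_x$ is $P$.

(1) The functions vanishing at $P$ form a subspace of codimension at most $d$. It contains a nonzero $T$ with $\deg_xT\le d$, and the divisor of $T$ on $U_x$ is $P$. For $c\in k(P)^\times$, the subspace
\[
 \{f\in A_x: f(P)\in kc\}
\]
has codimension at most $d-1$, so it contains a unit. A scalar multiple of this unit takes the value $c$ at $P$.

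(2) Since $d>h$, the disc $U_x$ does not meet $\Supp H$. Let $n$ be the least integer with $nh\ge d+g$. By Riemann--Roch there is a nonzero $T\in H^0(X,nH-P)$. It has at most $nh\le d+g+h-1<2d$ zeros, so its divisor on $U_x$ is $P$.

Next let $m$ be the largest integer with $mh<d$. Every nonzero element of $H^0(X,mH)$ is a unit of $A_x$. Hence evaluation at $P$ maps this space injectively onto a subspace $V\subseteq k(P)$, and
\[
 \dim V\ge mh+1-g\ge d-(g+h-1)>d/2 .
\]
For $c\in k(P)^\times$ it follows that $cV\cap V\ne0$. Thus $c$ is the value at $P$ of a quotient of two units.
\end{proof}

\section{Regular discs}\label{sec:regular}

We now compare regularity, goodness and the vanishing of the local genus. Each implies the others after an arbitrarily small shrinking of the disc around a minimal point.

\begin{lemma}\label{lem:regular-genus}
If $U_x$ is regular with frame $(P,T,W)$, then $P$ is minimal and $\gamma(U_x)=0$.
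\end{lemma}

\begin{proof}
Put $d=[k(P):k]$. Evaluation at any closed point of $U_x$ is injective on $W$, so such a point has degree at least $d$.

Let $V\subseteq A_x$ have codimension $c$, and put $m=\lfloor c/d\rfloor$. By Lemma~\ref{lem:functions}(3), the sum $W+WT+\cdots+WT^m$ is direct, and its nonzero elements have at most $md\le c$ zeros in $U_x$. Its dimension is $(m+1)d>c$, so it meets $V$ nontrivially.
\end{proof}

\begin{lemma}\label{lem:frame}
Let $P<y<x$, where $P$ is a closed point, and let $T\in A_x$ have divisor $P$ on $U_x$. Suppose that some $\rho(y,x)$-orthogonal basis of $k(P)$ over $k$ lifts to units of $A_x$. Then $U_y$ has a frame of the form $(P,T,W)$. In particular, this holds if $(x,P)$ is good.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_d\in A_x^\times$ be the lifts, and let $W$ be their span. Choose $a\in B_{\bar y}(C)$ over $P$. If $f=\sum_i\lambda_iu_i$ with the $\lambda_i\in k$ not all zero, then Lemma~\ref{lem:functions}(2) gives
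\[
 \sup_{B_{\bar y}}|f-f(a)|<\rho(y,x)\max_i|\lambda_iu_i|\le|f(a)| .
\]
Hence $f$ has no zero in $U_y$. For the last assertion, note that $\rho(y,x)<1$, so a $\rho(y,x)$-orthogonal basis exists.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $y<x_0$, and suppose that $\gamma(U_{x_0})=0$ or $d(x_0)>2(g+h-1)$. Then there are points
\[
 y<w<x<x_0
\]
such that $U_x$ has a frame $(P,T,W)$ with $P\in U_w$. In particular $y\notin\Sigma$.

Conversely, if $y\notin\Sigma$, then $\gamma(U_{x_0})=0$ for all $x_0>y$ sufficiently close to $y$.
\end{proposition}

\begin{proof}
On a compact subsegment of $(y,x_0)$ the monotone function $d$ takes finitely many values. So there are $y<w<x_1<x_0$ with $d(w)=d(x_1)$. A minimal point $P$ of $U_w$ is then also minimal in $U_{x_1}$. By \eqref{eq:monotone} and the monotonicity of $d$, the hypothesis on $x_0$ passes to $x_1$. Lemma~\ref{lem:good} shows that $(x_1,P)$ is good, and Lemma~\ref{lem:frame} gives the required frame on $U_x$ for any $w<x<x_1$.

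The converse follows from Lemma~\ref{lem:regular-genus} and \eqref{eq:monotone}.
\end{proof}

\section{The exceptional graph}\label{sec:graph}

In this section we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:intro}. Finiteness comes first, since it is used in the treatment of limits of rational points.

\subsection{Finiteness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (2)]
\emph{Step 1: the ends of $\Sigma$.} By definition $\Sigma$ is closed and contains $\Sigma_0$. If $y\in\Sigma$ and $y<y'$, then $y'\in\Sigma$. Call a minimal element of the ordered set $\Sigma\setminus\Sigma_0$ an \emph{end}. For a chain $(y_i)$ in $\Sigma\setminus\Sigma_0$, the nested compact sets $\Sigma\cap U_{y_i}$ have a common point. By Zorn's lemma, every point of $\Sigma\setminus\Sigma_0$ therefore lies above an end. Thus $\Sigma$ is the union of $\Sigma_0$ and the segments joining the ends to $\Sigma_0$.

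\emph{Step 2: counting the ends.} Let $y_1,\ldots,y_m$ be distinct ends. The sets $U_{y_i}$ are pairwise disjoint. By \eqref{eq:intersection} and compactness, there are $x_i>y_i$ such that the $U_{x_i}$ are pairwise disjoint. Proposition~\ref{prop:criterion} gives $\gamma(U_{x_i})\ge1$ for all $i$. At most $h$ of these discs meet $\Supp H$, and Proposition~\ref{prop:genus-bound} bounds the number of the others by $g+h-1$. This proves (1).

A point of type~$4$ of $\Sigma$ is an end. If all the $y_i$ have type~$4$, the discs $U_{x_i}$ can be chosen to avoid $\Supp H$, and then $m\le g+h-1$.

\emph{Step 3: the excluded points.} Let $P$ be a closed point. Choose a rational function $T$ with a simple zero at $P$, and rational functions $u_i$ lifting a $\frac12$-orthogonal basis of $k(P)$. For $x>P$ close to $P$, the $u_i$ are units of $A_x$ and the divisor of $T$ on $U_x$ is $P$. Lemma~\ref{lem:frame}, applied to a point $P<y<x$ with $\rho(y,x)\le\frac12$, shows that $P\notin\Sigma$.

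The remaining points of type~$1$ lie outside $\Sigma$ by Lemma~\ref{lem:unbounded} and Proposition~\ref{prop:criterion}. So do the points of type~$4$ when $k$ is spherically complete.
\end{proof}

\subsection{Limits of rational points}

\begin{proposition}\label{prop:rational}
A point $y$ of type~$4$ that is a limit of rational points does not belong to $\Sigma$.
\end{proposition}

\begin{proof}
Suppose that $y\in\Sigma$. Since there are finitely many ends, we can choose $x_0>y$ such that $y$ is the only end in $U_{x_0}$. Then $\Sigma\cap U_{x_0}=[y,x_0]$.

\emph{Step 1: choice of a coordinate.} Let $P\in U_{x_0}$ be a rational point, and let $x$ be the smallest point above both $P$ and $y$. The open segment $(P,x)$ is disjoint from $\Sigma$. Choose $y<x'<x$ and a rational point $P'\in U_{x'}$.

The preimage of $U_x$ is a single disc $B_{\bar x}$. It has a coordinate $z\in A_x\otimes_kk_1$ for some finite extension $k_1$ of $k$, and we may assume that $z(P')=0$. Let $r'<r$ be the radii of $B_{\bar x'}$ and $B_{\bar x}$ in this coordinate. Fix $r'/r<\rho<1$ and a $\rho$-orthogonal basis $(e_i)$ of $k_1$ over $k$. Write
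\[
 z=\sum_ie_if_i,\qquad f_i\in A_x .
\]
Since $P'$ is rational, $f_i(P')=0$ for every $i$.

\emph{Step 2: a bound for the coefficients.} Let $w\in(P,x)$. Then $\gamma(U_w)=0$ by Proposition~\ref{prop:criterion} and \eqref{eq:monotone}. Lemma~\ref{lem:good} gives $T\in A_w$ with divisor $P$ on $U_w$. Having a single zero in $B_{\bar w}$, the function $T$ is a coordinate on that disc. The expansions $f_i=\sum_nf_{in}T^n$ at $P$ have coefficients in $k$, so
\[
 |z(\bar w)|=\max_n\Bigl|\sum_ie_if_{in}\Bigr|\,|T(w)|^n
 \ge\rho\max_i|e_i|\,|f_i(w)| .
\]
Letting $w$ tend to $x$, we obtain
\begin{equation}\label{eq:coefficient-bound}
 |e_i|\,|f_i(x)|\le r/\rho\qquad\text{for all }i .
\end{equation}

\emph{Step 3: a coordinate over $k$.} The linear terms of the functions $e_if_i$ in the variable $z$ add up to $z$. Hence, for some $i$,
\[
 e_if_i=\sum_{n\ge1}a_nz^n\qquad\text{with }|a_1|\ge1 .
\]
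Choose $r'<s<\rho r$. For $n\ge2$, \eqref{eq:coefficient-bound} gives
\[
 |a_n|s^n\le\frac r\rho\Bigl(\frac sr\Bigr)^2<s\le|a_1|s .
\]
Thus $P'$ is the only zero of $f_i$ in the disc $\{|z|\le s\}$, and it is simple. The image of this disc in $X^{\an}$ is regular, with frame $(P',f_i,k)$. It contains $y$ in its interior because $s>r'$. This contradicts $y\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $y\in\Sigma$ have type~$4$. By Proposition~\ref{prop:criterion}, we have $d(x)\le2(g+h-1)$ for all $x>y$. Since the $U_x$ form a basis of neighbourhoods of $y$, this gives the first assertion. The second is Proposition~\ref{prop:rational}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
(1) The component of a rational point $P$ is the increasing union of the $U_x$ with $x>P$ and $x\notin\Sigma$. Each of them has local genus zero, so Lemma~\ref{lem:good} gives $T\in A_x$ with divisor $P$ on $U_x$. The morphism defined by $T$ from $U_x$ to the closed disc of radius $|T(x)|$ is an isomorphism over $C$, hence over $k$.

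(2) By Theorem~\ref{thm:main}, the point $v$ lies in the interior of a regular disc $U_x$. This disc contains a rational point, so by Lemma~\ref{lem:regular-genus} it has a frame $(P,T,W)$ with $P$ rational. As in (1), the function $T$ is a coordinate on $U_x$. Hence $k[T]$ is dense in $A_x$, and $k(T)$ is dense in the fraction field $k(X)$ of $A_x$ for the valuation $v$. Since $dT$ does not vanish at $P$, the finite extension $k(X)/k(T)$ is separable. Finally, in rank one the henselization of a valued field is its separable closure in its completion.

(3) If $\gamma(U)=0$ and $P\in U$ is a closed point, the functions in $A(U)$ vanishing at $P$ include one with at most $[k(P):k]$ zeros in $U$. Its divisor on $U$ is $P$. It therefore suffices to count the points with no neighbourhood of local genus zero. They are not closed points, by Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:regular-genus}. Any finite set of them thus has pairwise disjoint neighbourhoods avoiding $\Supp H$, and Proposition~\ref{prop:genus-bound} applies.
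\end{proof}

\section{Coefficient fields}\label{sec:coefficient}

In this section $\operatorname{char}k=p>0$ and $[k:k^p]<\infty$. We prove Theorem~\ref{thm:coefficient} by correcting the linear lift $W$ with powers of Frobenius. The convergence is controlled by an almost orthogonal $p$-basis.

\begin{lemma}\label{lem:p-basis}
Let $k'$ be a finite extension of $k$, and let $0<\rho<1$. There is a $p$-basis $b_1,\ldots,b_m$ of $k'$ whose monomials $b^\alpha$, $0\le\alpha_i<p$, form a $\rho$-orthogonal basis of $k'$ over $k'^p$.
\end{lemma}

\begin{proof}
Choose a tower $k'^p=M_0\subset M_1\subset\cdots\subset M_m=k'$ of extensions of degree $p$, and fix $0<\sigma<1$. All the $M_i$ are complete. Subtracting a nearly best approximation from a generator, we find $b_i\in M_i\setminus M_{i-1}$ whose distance to $M_{i-1}$ is at least $\sigma|b_i|$.

Let $\beta$ be algebraic of degree less than $p$ over $M_{i-1}$. Its conjugates are all at the same distance from $b_i$, because $b_i$ is purely inseparable over $M_{i-1}$. Their average lies in $M_{i-1}$, and so $|b_i-\beta|\ge\sigma|b_i|$. It follows that
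\[
 |b_i-\beta|\ge\sigma\max\{|b_i|,|\beta|\}.
\]
Factoring a polynomial $Q=\sum_{j<p}Q_jZ^j\in M_{i-1}[Z]$ into linear factors, we obtain
\[
 |Q(b_i)|\ge\sigma^{p-1}\max_j|Q_j|\,|b_i|^j .
\]
Hence the monomials $b^\alpha$ are $\sigma^{m(p-1)}$-orthogonal. Take $\sigma$ close enough to $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coefficient}]
Let $y\notin\Sigma$. Proposition~\ref{prop:criterion} gives $y<w<x$ and a frame $(P,T,W)$ of $U_x$ with $P\in U_w$. Put $k'=k(P)$ and $r=|T(w)|$. We show that $\mathcal A_w\cong k'\{r^{-1}T\}$.

Fix $w<w'<x$, and write $\|\cdot\|$ for the norm of $\mathcal A_{w'}$. Let $\ell\colon k'\to W$ be the inverse of evaluation at $P$; it is additive and isometric. Put $\theta=|T(w')|/|T(x)|$, which is less than $1$ by Lemma~\ref{lem:functions}(1). For $u\in A_x^\times$, the function $u-\ell(u(P))$ is divisible by $T$ in $A_x$ and has absolute value at most $|u|$ at $x$. Hence
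\begin{equation}\label{eq:almost-multiplicative}
 \|u-\ell(u(P))\|\le\theta\,|u| .
\end{equation}

\emph{Step 1: the lift.} Choose $\rho<1$ with $\rho^2>\theta$ and a $p$-basis $(b_i)$ as in Lemma~\ref{lem:p-basis}. Put $u_i=\ell(b_i)$. For a power $q$ of $p$, write $c\in k'$ uniquely as $c=\sum_{0\le\alpha_i<q}c_\alpha^qb^\alpha$. Applying the lemma repeatedly gives
\[
 |c_\alpha^qb^\alpha|\le\rho^{-(1+p+\cdots+q/p)}|c|\le\rho^{-q}|c| .
\]
Define an additive map $\iota_q\colon k'\to A_x$ by
\[
 \iota_q(c):=\sum_\alpha\ell(c_\alpha)^qu^\alpha ,
\]
so that $\iota_1=\ell$. Each summand of $\iota_p(c)$ is zero or a unit. By \eqref{eq:almost-multiplicative}, the difference $\iota_p(c)-\ell(c)$ has norm at most $\theta\rho^{-1}|c|$, and it is divisible by $T$. Now
\[
 \iota_{pq}(c)-\iota_q(c)=\sum_\alpha\bigl(\iota_p(c_\alpha)-\ell(c_\alpha)\bigr)^qu^\alpha .
\]
This difference is therefore divisible by $T^q$ and has norm at most $(\theta\rho^{-2})^q|c|$. Consequently the $\iota_q$ converge to an additive map $\iota\colon k'\to\mathcal A_{w'}$ with
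\begin{equation}\label{eq:iota}
 \|\iota(c)-\ell(c)\|\le\theta\rho^{-2}|c|,
 \qquad
 \iota\equiv\iota_q\pmod{T^q\mathcal A_{w'}} .
\end{equation}
Here the ideals $T^q\mathcal A_{w'}$ are closed because the norm is multiplicative.

\emph{Step 2: multiplicativity.} The map $\ell$ is a ring homomorphism modulo $T$. Thus $c^q\mapsto\ell(c)^q$ is a ring homomorphism $k'^q\to\mathcal A_{w'}/(T^q)$, and it sends $b_i^q$ to $u_i^q$. Since
\[
 k'=k'^q[Z_1,\ldots,Z_m]/(Z_1^q-b_1^q,\ldots,Z_m^q-b_m^q),
\]
it extends to a ring homomorphism on $k'$ sending $b_i$ to $u_i$. This extension is $\iota_q$. By \eqref{eq:iota}, the element $\iota(cc')-\iota(c)\iota(c')$ is divisible by every power of $T$ in $\mathcal A_{w'}$. As $|T(w)|<|T(w')|$, it vanishes in $\mathcal A_w$. So $\iota\colon k'\to\mathcal A_w$ is a ring homomorphism.

\emph{Step 3: the isomorphism.} By \eqref{eq:iota} and Lemma~\ref{lem:functions}(3), the homomorphism
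\[
 k'\{r^{-1}T\}\longrightarrow\mathcal A_w,
 \qquad\sum_nc_nT^n\longmapsto\sum_n\iota(c_n)T^n,
\]
is an isometry. Its image is thus closed, and it remains to see that it contains $A_w$.

Let $f\in A_w$. By \eqref{eq:intersection}, we have $f\in A_{w''}$ for some $w<w''\le w'$. The kernel of evaluation at $P$ on $\mathcal A_{w''}$ is $T\mathcal A_{w''}$, as one sees by completing the decomposition $A_{w''}=W\oplus TA_{w''}$. We can therefore write $f=\iota(f(P))+Tf_1$ with $|Tf_1|(w'')\le|f(w'')|$. Iterating gives
\[
 f=\sum_{n<N}\iota(c_n)T^n+T^Nf_N,
 \qquad|T^Nf_N|(w'')\le|f(w'')| .
\]
The remainder tends to $0$ in $\mathcal A_w$, since $|T(w)|<|T(w'')|$. Hence $f$ lies in the image.
\end{proof}

\section{An exceptional point of type 4}\label{sec:example}

We prove Theorem~\ref{thm:example}. The curve carries a point $v$ at which a certain residue class $a$ is not a $p$-th power, although it becomes one at every nearby point $w>v$. This cannot happen inside a regular disc.

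\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{Step 1: construction.} Let $\kappa=\mathbf F_p(a,\xi_1,\eta_1,\xi_2,\eta_2,\ldots)$, where all the generators are independent variables. Let $\mathbf H=\kappa((t^{\mathbf Q}))$ be the field of Hahn series, with $|t|<1$. Since $a\notin\kappa^p$,
\begin{equation}\label{eq:anisotropic}
 |\alpha^p+a\beta^p|=\max\{|\alpha|,|\beta|\}^p
 \qquad(\alpha,\beta\in\mathbf H).
\end{equation}
Put
\[
 \xi=\sum_{i\ge1}\xi_it^{-1/i},\qquad
 \eta=\sum_{i\ge1}\eta_it^{-1/i},
\]
and let $\xi^{(j)}$ and $\eta^{(j)}$ be the partial sums over $i<j$. Define
\[
 \Psi(S_1,S_2)=S_1^p+aS_2^p+t^{p+2}\bigl(S_1^{p+1}+S_2^{p+1}\bigr),
 \qquad b=\Psi(\xi,\eta).
\]
The last term of $\Psi$ has absolute value at most $|t|$ wherever $|S_1|,|S_2|\le|t|^{-1}$. Hence
\begin{equation}\label{eq:remainder}
 b=(\xi^{(j)})^p+a(\eta^{(j)})^p+t^{-p/j}\beta_j ,
\end{equation}
where $\beta_j$ has absolute value $1$ and residue $\xi_j^p+a\eta_j^p$.

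Let $k$ be the closure of $\kappa(t^{\mathbf Q})(b)$ in $\mathbf H$, and let $X$ be the projective closure of the plane curve $\Psi=b$ over $k$. The partial derivatives of $\Psi$ vanish simultaneously only at the origin, which does not lie on $X$. The form $S_1^{p+1}+S_2^{p+1}$ has no multiple factor. Hence $X$ is smooth, of genus $p(p-1)/2\ge1$.

Let $v\in X^{\an}$ be the point defined by $(\xi,\eta)\in X(\mathbf H)$. The fields $k$ and $\mathbf H$ have the same residue field and value group, so $v$ has type~$1$ or~$4$. By Theorem~\ref{thm:main}(2), it suffices to prove that $v\in\Sigma$.

\emph{Step 2: the points $\eta^{(j)}$ converge to $S_2(v)$ in $\mathbf A_k^{1,\an}$.} These points lie in a bounded disc. By density it is therefore enough to show that
\[
 |\Phi(b,\eta^{(j)})|=|\Phi(b,\eta)|\qquad(j\gg0)
\]
for every polynomial $\Phi$ in two variables over $\kappa(t^{\mathbf Q})$.

Choose $i$ such that $\Phi$ is defined over $\kappa_i(t^{\mathbf Q})$, where $\kappa_i=\mathbf F_p(a,\xi_l,\eta_l:l<i)$. For $i<j\le\infty$, write $\eta^{(j)}=\eta^{(i)}+t^{-1/i}\sigma_j$, with $\eta^{(\infty)}=\eta$. By \eqref{eq:remainder}, we have $\Phi(b,\eta^{(j)})=\Phi_1(\beta_i,\sigma_j)$ for a polynomial $\Phi_1$ over $\kappa_i(t^{\mathbf Q})$ that does not depend on $j$. The residues $\xi_i^p+a\eta_i^p$ and $\eta_i$ of $\beta_i$ and $\sigma_j$ are algebraically independent over $\kappa_i$. So $|\Phi_1(\beta_i,\sigma_j)|$ is the Gauss norm of $\Phi_1$, for all $i<j\le\infty$.

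\emph{Step 3: a consequence of regularity.} Suppose that $v\notin\Sigma$. By Proposition~\ref{prop:criterion}, there are $v<w<x$ and a frame $(P,T,W)$ of $U_x$ with $P\in U_w$. We may take $x$ so close to $v$ that $S_1$ and $S_2$ are units of $A_x$, of absolute value $|t|^{-1}$. We claim that
\begin{equation}\label{eq:anisotropic-w}
 |f_1^p+af_2^p|(w)=\max\{|f_1(w)|,|f_2(w)|\}^p
 \qquad(f_1,f_2\in A_x).
\end{equation}

Repeatedly subtract the element of $W$ with the same value at $P$, and divide by $T$. This writes any $f\in A_x$ as $\sum_{n<N}u_nT^n+T^Nf_N$, with $u_n\in W$ and $|T^Nf_N|(x)\le|f(x)|$. The remainder tends to $0$ at $w$. We may thus assume that $f_1=\sum_nu_nT^n$ and $f_2=\sum_nu_n'T^n$ are finite sums with coefficients in $W$.

By \eqref{eq:anisotropic}, the function $u_n^p+a(u_n')^p$ has absolute value $\max\{|u_n|,|u_n'|\}^p$ at $v$. Its absolute value at $x$ is no larger. By Lemma~\ref{lem:functions}(1), it is zero or a unit of $A_w$. Applying Lemma~\ref{lem:functions}(3) on $U_w$ to $f_1$, $f_2$ and
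\[
 f_1^p+af_2^p=\sum_n\bigl(u_n^p+a(u_n')^p\bigr)T^{pn}
\]
proves \eqref{eq:anisotropic-w}.

\emph{Step 4: the contradiction.} A finite morphism between smooth curves is open on analytifications \cite[Lemma~3.2.4]{Berkovich}. Hence $S_2(U_w)$ is a neighbourhood of $S_2(v)$, and by Step~2 it contains some $\eta^{(i)}$. Take $j>i$, and put
\[
 f_1=S_1-\xi^{(j)},\qquad f_2=S_2-\eta^{(j)} .
\]
The maximum principle gives $|f_2(w)|\ge|\eta^{(i)}-\eta^{(j)}|=|t|^{-1/i}$. On the other hand, the equation of $X$ and \eqref{eq:remainder} give
\[
 f_1^p+af_2^p=t^{-p/j}\beta_j-t^{p+2}\bigl(S_1^{p+1}+S_2^{p+1}\bigr).
\]
The absolute value of this function at $w$ is $|t|^{-p/j}<|t|^{-p/i}\le|f_2(w)|^p$. This contradicts \eqref{eq:anisotropic-w}, so $v\in\Sigma$.
\end{proof}

\end{document}
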